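\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[scale=.78]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hA}{\hat{\mathcal{A}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bcV}{\bar{\mathcal{V}}}
\newcommand{\B}{\mathscr{B}}
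\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\bu}{\bar{u}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\tv}{\tilde{v}}
\newcommand{\lo}{\pi^{\leq N}}
\newcommand{\hi}{\pi^{>N}}
\newcommand{\lm}{\lambda_{\max}}
\newcommand{\bydef}{\stackrel{\textnormal{\tiny def}}{=}}

\begin{document}

\title[A short proof of stability criteria for parabolic PDEs]{A short proof of the stability criteria for stationary solutions to parabolic PDEs using Chebyshev polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breden, Cadiot and Zurek gave two computable criteria that determine the number of unstable eigenvalues of a stationary solution to a one-dimensional semilinear parabolic PDE, of any even order and with general boundary conditions. We give a short and self-contained proof of both criteria, and of the underlying enclosure theorem for a generalized eigenvalue problem. The enclosure and the eigenvalue count follow from one estimate along one segment of operator pencils. The explicit compactness constants follow from the two-term formula for the antiderivative of a Chebyshev polynomial, so that Gegenbauer bases are not needed. A few hypotheses are stated in the form in which the original proofs use them, and an example shows that the enclosure theorem is false if it is left exactly as printed.
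\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with parabolic equations of the form
\begin{equation}\label{eq:pde}
\begin{cases}
\partial_t v=(-1)^{m+1}\partial_x^{2m}v+\cQ(v)+\psi(x), & x\in(-1,1),\\
\cB v=0.
\end{cases}
\end{equation}
Here $\psi$ is a polynomial in $x$, and $\cQ(v)$ is a polynomial in $v,\partial_xv,\dots,\partial_x^{2m-1}v$. Each of the $2m$ components of $\cB v$ is a linear combination of the values $\partial_x^jv(\pm1)$, $0\leq j<2m$. As in~\cite{BCZ}, the linear problem is assumed to be well posed: no nonzero polynomial $q$ of degree less than $2m$ satisfies $\cB q=0$. The stability of a steady state $\tv$ is governed by the eigenvalue problem
\begin{equation}\label{eq:evp}
(-1)^{m+1}\partial_x^{2m}v+D\cQ(\tv)v=\lambda v,\qquad \cB v=0.
\end{equation}
An eigenvalue is called unstable if $\Re(\lambda)>0$, and eigenvalues are always counted with algebraic multiplicity.

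Steady states can be obtained from numerical approximations by a Newton-Kantorovich argument, see for instance~\cite{NPW}. When the boundary conditions allow for Fourier series, the unstable eigenvalues can then be counted by comparison with a finite matrix~\cite{AK,RM}, or with Gershgorin disks~\cite{BPRT,Cad}. General boundary conditions lead instead to a generalized eigenvalue problem. This case was solved by Breden, Cadiot and Zurek~\cite{BCZ}. Their central result~\cite[Theorem~4.8]{BCZ} encloses and counts the eigenvalues of~\eqref{eq:evp} of bounded modulus, and yields the number of unstable ones~\cite[Theorem~4.9]{BCZ}. They also give a criterion based on Gershgorin disks~\cite[Theorem~4.6]{BCZ}, and this latter approach has since been applied to water waves~\cite{CH}.

The purpose of this paper is to prove these three theorems more simply. In~\cite{BCZ}, the enclosure theorem is obtained by inverting the tail of the problem with a Neumann series. The eigenvalues are then counted through three successive homotopies, and the enclosure has to be established again along each of them. We move both operators of the eigenvalue problem at once, along the segment that joins them to the diagonal problem. Every error term is then multiplied by the same factor $t\in[0,1]$, so a single estimate on an eigenvector gives the enclosure and the count.

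The second simplification concerns the compactness estimates. In~\cite{BCZ}, they involve $2m+1$ Gegenbauer bases, the associated shift and change of basis operators, and a new boundary value problem for each derivative of the solution operator. We only use the antiderivative of a Chebyshev polynomial, and we recover the same constants. Finally, for the Gershgorin criterion, summing the eigenvector equation replaces the study of the adjoint and of the decay of its eigenvectors.

The statements, the functional setting, and the idea of eliminating the tail of an eigenvector while keeping the product of the two off-diagonal blocks are all due to~\cite{BCZ}. Our segment is a variant of their third homotopy, which moves only one of the two operators. The other tools are classical. Counting eigenvalues along a segment issued from a diagonal problem is Gershgorin's method, see~\cite{BH} for matrix-valued functions and~\cite{GS} for the related operator Rouch\'e theorem. The disks are obtained as in the Bauer--Fike theorem~\cite{BF}. The column sum proof of Gershgorin's theorem is well known for matrices, and we refer to~\cite{SWR} for early Gershgorin theorems in infinite dimension. Solving boundary value problems by integrating the Chebyshev series of the highest derivative is known as spectral integration~\cite{Gre}, and was used for rigorous numerics in~\cite{BBJ}.

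Our statements differ from the printed ones in two respects, and in both cases we adopt the hypothesis that the proof in~\cite{BCZ} actually uses. In the Gershgorin criterion, the a priori bound on the eigenvalues is a strict inequality. In the enclosure theorem, the terms that account for the difference between the exact and the approximate steady state are corrected, as detailed in Remark~\ref{rem:amend}. The examples of~\cite[Section~5]{BCZ} consist in evaluating the criteria with interval arithmetic, and we have not repeated these computations.

The paper is structured as follows. Section~\ref{sec:formulation} introduces the functional setting and proves the compactness estimates. Section~\ref{sec:stability} contains the three theorems and their proofs. Appendix~\ref{app}, on which nothing else depends, shows that the printed enclosure theorem does need a correction.

\section{Formulation of the problem using Chebyshev polynomials}\label{sec:formulation}

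Section~\ref{ssec:space} fixes the function space, and Section~\ref{ssec:linear} rewrites the stationary problem in that space. Explicit constants are derived in Section~\ref{ssec:compact}.

\subsection{Banach algebra and antiderivatives}\label{ssec:space}

Let $T_n(\cos\theta)=\cos n\theta$ be the Chebyshev polynomials, and let $X$ be the Banach space of functions
\[
u=\sum_{n\geq0}u_nT_n,\qquad u_n\in\C,\qquad \|u\|\bydef\sum_{n\geq0}|u_n|<\infty.
\]
This is the space $\ell^1_1$ of~\cite{BCZ}, where the coordinates are $U_0=u_0$ and $U_n=u_n/2$ for $n\geq1$. It contains the smooth functions on $[-1,1]$, its norm dominates the supremum norm, and it is a Banach algebra because $2T_nT_l=T_{n+l}+T_{|n-l|}$.

We write $\lo$ and $\hi$ for the projections onto the modes $n\leq N$ and $n>N$. Operators on $\lo X$ are extended by zero on $\hi X$. The norm of a bounded operator $\cH$ on $X$ is $\sup_k\|\cH T_k\|$. In particular, if $\|\cH T_k\|\to0$, then $\cH$ is the limit of the finite rank operators $\cH\lo$, and is compact.

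We define a bounded operator $\cS$ on $X$ by $\cS T_0=T_1$, $\cS T_1=T_2/4$ and
\begin{equation}\label{eq:S}
\cS T_k=\frac{T_{k+1}}{2(k+1)}-\frac{T_{k-1}}{2(k-1)},\qquad k\geq2.
\end{equation}
The identity $\partial_x\cS u=u$ holds for $u=T_k$, and hence for all $u\in X$ by uniform convergence.

\subsection{Linear problem and zero finding problem}\label{ssec:linear}

For $v\in C^{2m-1}[-1,1]$, let $\Pi v$ be the unique polynomial of degree less than $2m$ with $\cB\Pi v=\cB v$. It depends linearly on the values $\partial_x^jv(\pm1)$, so we can fix constants $\Theta_{i,j}\geq0$ such that
\begin{equation}\label{eq:Theta}
\|\partial_x^i\Pi v\|\leq2\sum_{j=0}^{2m-1}\Theta_{i,j}\max_\pm|\partial_x^jv(\pm1)|,\qquad 0\leq i<2m.
\end{equation}
Given $u\in X$, the unique solution of $(-1)^{m+1}\partial_x^{2m}v=u$, $\cB v=0$, is $\cL^{-1}u\bydef(-1)^{m+1}(\cI-\Pi)\cS^{2m}u$. Its derivatives are given by
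\begin{equation}\label{eq:Ki}
\cK_i\bydef\partial_x^i\cL^{-1}=(-1)^{m+1}\left(\cS^{2m-i}-\partial_x^i\Pi\cS^{2m}\right),\qquad 0\leq i<2m.
\end{equation}
Since $\partial_x^j\cS^{2m}=\cS^{2m-j}$, it follows from~\eqref{eq:Theta} that $\|\cK_iu\|$ is at most a constant times $\|\cS u\|$. Thus $\cK_i$ is bounded and $\|\cK_iT_k\|\to0$, so $\cK_i$ is compact.

The steady states of~\eqref{eq:pde} are the functions $\cL^{-1}u$, where $u\in X$ is a zero of
\[
\cF(u)\bydef u+\cK(u)+\psi,\qquad \cK(u)\bydef\cQ(\cL^{-1}u).
\]
As $\cK(u)$ is a polynomial in $\cK_0u,\dots,\cK_{2m-1}u$, its derivative has the form $D\cK(u)=\sum_{i=0}^{2m-1}\cV_i\cK_i$, where the functions $\cV_i\in X$ depend on $u$ and act by multiplication. In particular $D\cK(u)$ is compact.

\subsection{Compactness estimates}\label{ssec:compact}

For $k\geq p\geq1$, let
\[
\gamma_{p,k}\bydef\frac{1}{(k-p+1)(k-p+3)\cdots(k+p-1)}.
\]
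Given a truncation level $N\geq4m$, we set
\[
\gamma_p\bydef\gamma_{p,N+1},\qquad \sigma_i\bydef\sum_{j=0}^{2m-1}\Theta_{i,j}\gamma_{2m-j},\qquad \eta_i\bydef\gamma_{2m-i}+\sigma_i.
\]

\begin{proposition}\label{prop:tail}
Let $N\geq4m$, $0\leq i<2m$ and $\cV\in X$. Then
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\|\hi\cV\cK_i\hi\|\leq\gamma_{2m-i}\|\cV\|+\eta_i\|\pi^{>N-2m+i}\cV\|$,
\item $\|\hi\cL^{-1}\hi\|<\gamma_{2m}$,
\item $\|\cL^{-1}\hi\|\leq\eta_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first claim that
\begin{equation}\label{eq:mass}
\|\cS^{p-1}T_k\|\leq k\gamma_{p,k},\qquad k\geq p\geq1.
\end{equation}
This is trivial for $p=1$. If it holds for $p$, then for $k\geq p+1$ formula~\eqref{eq:S} gives
\[
\|\cS^pT_k\|\leq\frac{\gamma_{p,k+1}+\gamma_{p,k-1}}{2}=\frac{(k-p)+(k+p)}{2}\,\gamma_{p+1,k}=k\gamma_{p+1,k}.
\]

Now let $k>N$ and $1\leq p\leq2m$. The right-hand side of~\eqref{eq:mass} is nonincreasing in $k$, and $\cS^{p-1}T_k$ only contains modes $j\geq k-p+1\geq N/2+2$. Hence
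\[
\cS^pT_k=\gamma_p\sum_{j\geq N/2+2}a_j\left(\frac{N+1}{2(j+1)}T_{j+1}-\frac{N+1}{2(j-1)}T_{j-1}\right),\qquad\text{with }\sum_j|a_j|\leq1.
\]
In each bracket, the coefficient of $T_l$, $l=j\pm1$, has modulus at most $1$, and at most $1/2$ if $l>N$. If instead $l\leq N$, then $\|\hi(T_nT_l)\|\leq1/2$ for all $n\leq N$. At $x=\pm1$, the bracket has modulus $(N+1)/(j^2-1)$. Therefore, for all $n\leq N$,
\begin{equation}\label{eq:four}
\|\cS^pT_k\|\leq2\gamma_p,\qquad
\|\hi(T_n\cS^pT_k)\|\leq\gamma_p,\qquad
\|\hi\cS^pT_k\|\leq\frac{N+2}{N+3}\gamma_p,\qquad
|\cS^pT_k(\pm1)|\leq\tau\gamma_p,
\end{equation}
where $\tau\bydef\frac{4(N+1)}{(N+2)(N+6)}\leq\frac13$. By the last of these bounds, \eqref{eq:Theta} and~\eqref{eq:Ki},
\[
\cK_iT_k=\pm\cS^{2m-i}T_k+q,\qquad\text{with }\deg q<2m-i\text{ and }\|q\|\leq2\tau\sigma_i.
\]

If $n\leq N-2m+i$, then $\hi(T_nq)=0$, so $\|\hi(T_n\cK_iT_k)\|\leq\gamma_{2m-i}$. For any other $n$, this norm is at most $2\gamma_{2m-i}+\sigma_i=\gamma_{2m-i}+\eta_i$. Summing over the modes of $\cV$ proves (a). Since $\hi q=0$, the third bound in~\eqref{eq:four} proves (b).

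For (c), we have $\|\cS^{2m}T_k\|\leq(N+1)\gamma_{2m+1}=\rho\gamma_{2m}$ by~\eqref{eq:mass}, where
\[
1\geq\frac1\rho=\prod_{l=1}^m\left(1-\frac{4l-1}{(N+1)^2-(2l-1)^2}\right)\geq1-\frac{m(2m+1)}{(4m+1)^2-(2m-1)^2}=1-\frac{2m+1}{12(m+1)}.
\]
Taking $v=1$ in~\eqref{eq:Theta} shows that $2\Theta_{0,0}\geq1$, so that $\gamma_{2m}\leq2\sigma_0$ and
\[
\|\cL^{-1}T_k\|\leq\rho\gamma_{2m}+2\tau\sigma_0\leq\gamma_{2m}+2(\rho-1+\tau)\sigma_0.
\]
Finally, $\rho-1+\tau$ is at most $\frac17+\frac13$ if $m=1$, and at most $\frac15+\frac27$ if $m\geq2$, since then $N\geq8$. Both numbers are less than $\frac12$.
\end{proof}

\begin{remark}\label{rem:constants}
The constant $\gamma_{p,k}$ is the $\gamma^{(1)}_{p,k}$ of~\cite{BCZ}, and their $\eta^{(1)}_{i,N+1}$ is our $\eta_i$ for a particular choice of $\Theta_{i,j}$. Indeed, \cite[Proposition~2.15]{BCZ} selects $2m-i$ linear combinations $\ell_n$ of the components of $\cB$, with coefficient $\theta^{(\pm1)}_{j,n}$ in front of $\partial_x^jv(\pm1)$. The matrix $\cB^\dagger_{\cK_i,2m-i}$ defined there recovers $\partial_x^iq$ from $(\ell_nq)_n$ when $\deg q<2m$. Since $\ell_n\Pi v=\ell_nv$, and since the weights of $\ell^1_1$ are at most $2$, inequality~\eqref{eq:Theta} holds with
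\[
\Theta_{i,j}=\|\cB^\dagger_{\cK_i,2m-i}\|\sum_n\left(|\theta^{(-1)}_{j,n}|+|\theta^{(1)}_{j,n}|\right).
\]
In~\cite{BCZ}, the tail estimates are deduced from the bound $\|\cS^pT_k\|\leq\gamma_{p,k}$ of their Lemma~2.11. That bound is slightly too small, as $\|\cS T_k\|=k/(k^2-1)$. Proposition~\ref{prop:tail} shows that the constants can nevertheless be kept.
\end{remark}

\section{Stability}\label{sec:stability}

Throughout this section, $\tu\in X$ is a zero of $\cF$, $\tv=\cL^{-1}\tu$, and $\cA$ is a bounded operator on $X$ such that
\begin{equation}\label{eq:NK}
\|\cI-\cA D\cF(\tu)\|<1.
\end{equation}
In~\cite{BCZ}, $\tu$ is found within a distance $r$ of an approximate zero $\bu$ by a Newton-Kantorovich theorem~\cite[Theorem~3.1]{BCZ}. Its hypotheses include
\[
\|\cI-\cA D\cF(\bu)\|\leq Z_1,\qquad\|\cA(D\cF(\tu)-D\cF(\bu))\|\leq Z_2(r)r,\qquad Z_1+Z_2(r)r<1,
\]
and so they imply~\eqref{eq:NK}, which is all that we need from them.

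By~\eqref{eq:NK}, $D\cF(\tu)=\cI+D\cK(\tu)$ is injective, hence invertible by the Fredholm alternative. We fix an invertible operator $\cP_0$ on $\lo X$, in practice a matrix of approximate eigenvectors, and define
\[
\cP\bydef\cP_0+\hi,\qquad\cM\bydef\cP^{-1}D\cF(\tu)^{-1}\cL^{-1}\cP.
\]
Note that $\|\cM T_n\|\to0$, because $\|\cL^{-1}T_n\|\to0$. The following two standard facts are used both in Section~\ref{ssec:gersh} and in Section~\ref{ssec:pencil}.

\begin{lemma}\label{lem:equiv}
The eigenvalues of~\eqref{eq:evp} are the inverses of the nonzero eigenvalues of $\cM$, with the same multiplicities.
\end{lemma}

\begin{proof}
The function $\tv$ and the generalized eigenfunctions of~\eqref{eq:evp} solve smooth ODEs, so they are smooth. We may therefore consider the operator in~\eqref{eq:evp} on $X$, with domain $\cL^{-1}X$. It maps $\cL^{-1}u$ to $D\cF(\tu)u$. Hence it has the inverse $\cL^{-1}D\cF(\tu)^{-1}$, which is conjugate to $\cM$ by $D\cF(\tu)\cP$.
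\end{proof}

\begin{lemma}\label{lem:count}
Let $\cH(t)$, $t\in[0,1]$, be a norm continuous family of compact operators on $X$, and let $O\subset\C$ be open with $0\notin\overline O$. If no $\cH(t)$ has an eigenvalue on $\partial O$, then $\cH(0)$ and $\cH(1)$ have the same number of eigenvalues in $O$.
\end{lemma}

\begin{proof}
This is the usual continuity of isolated eigenvalues~\cite[Chapter~IV, \S3]{Kato}. Fix $t_0$, and surround the finitely many eigenvalues of $\cH(t_0)$ in $O$ by open disks with disjoint closures contained in $O$. Let $O'$ be their union. The resolvent of $\cH(t_0)$ is bounded on $\overline O\setminus O'$, so for $t$ near $t_0$ this set contains no eigenvalue of $\cH(t)$. The number of eigenvalues in $O$ is then the rank of the projection $\frac1{2\pi i}\int_{\partial O'}(z-\cH(t))^{-1}dz$. This projection is continuous in $t$, so its rank is locally constant.
\end{proof}

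\subsection{Counting unstable eigenvalues using Gershgorin disks}\label{ssec:gersh}

We denote by $\B_\varrho(z)\subset\C$ the closed disk of center $z$ and radius $\varrho$. Writing $\cM T_n=\sum_k\cM_{k,n}T_k$, the Gershgorin disks of $\cM$ are
\[
\fD_n\bydef\B_{r_n}(\cM_{n,n}),\qquad r_n\bydef\sum_{k\neq n}|\cM_{k,n}|,\qquad n\geq0.
\]
These are the disks of~\cite{BCZ}, whose weights are absorbed by our choice of coordinates.

\begin{theorem}[{\cite[Theorem~4.6]{BCZ}}]\label{th:gersh}
Let $\lm>0$ be such that $|\lambda|<\lm$ for every eigenvalue $\lambda$ of~\eqref{eq:evp} with $\Re(\lambda)\geq0$. Suppose that exactly $n_u<\infty$ of the disks $\fD_n$ lie in $\{\Re(z)>0\}$, and that the other disks do not meet them and lie in $\{\Re(z)<0\}\cup\B_{1/\lm}(0)$. Then~\eqref{eq:evp} has exactly $n_u$ unstable eigenvalues.
\end{theorem}

The printed hypothesis is $|\lambda|\leq\lm$, but the proof in~\cite{BCZ} uses that all the eigenvalues of $\cM$ in the closed disk $\B_{1/\lm}(0)$ have negative real part. This is the strict inequality above.

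\begin{proof}
Since $|\cM_{n,n}|+r_n=\|\cM T_n\|\to0$, the operators $\cH(t)\bydef(1-t)\diag(\cM)+t\cM$, $t\in[0,1]$, are compact. If $\cH(t)u=zu$ with $u\neq0$, then
\[
\sum_k|z-\cM_{k,k}|\,|u_k|\leq\sum_k\sum_{n\neq k}|\cM_{k,n}|\,|u_n|=\sum_nr_n|u_n|,
\]
so $z\in\fD_n$ for some $n$.

Let $K$ be the union of the $n_u$ disks, and let $K'$ be the union of $\{0\}$ and of the other disks. These two sets are disjoint, and they are compact because the disks shrink to $0$. We apply Lemma~\ref{lem:count} to an open neighborhood of $K$ whose closure avoids $K'$. It shows that $\cM$, like $\diag(\cM)$, has $n_u$ eigenvalues in $K$. By Lemma~\ref{lem:equiv}, their inverses are unstable eigenvalues of~\eqref{eq:evp}. Any other eigenvalue $\lambda$ of~\eqref{eq:evp} has $1/\lambda\in K'$, so that $\Re(\lambda)<0$ or $|\lambda|\geq\lm$. In the second case also $\Re(\lambda)<0$, by assumption.
\end{proof}

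\subsection{Enclosure of the spectrum using the generalized eigenproblem}\label{ssec:pencil}

We now assume that $N\geq4m$ and that $\cA=\cA_0+\hi$, where $\cA_0$ acts on $\lo X$. We fix an approximate zero $\bu\in X$, write $D\cK(\bu)=\sum_i\bcV_i\cK_i$, and set
\[
\hA\bydef\cP_0^{-1}\cA_0,\qquad\Delta\bydef D\cK(\tu)-D\cK(\bu).
\]
The matrix $\hA\cL^{-1}\cP_0$ is split as $S_0+R_0$, where $S_0=\diag(\mu_0,\dots,\mu_N)$ is its diagonal part. The numbers $\lambda_j=1/\mu_j$ are the approximate eigenvalues.

\begin{theorem}[{\cite[Theorem~4.8]{BCZ}}]\label{th:main}
Let $\lm>0$, and consider numbers satisfying
\[
z_1\geq\|\lo-\hA D\cF(\bu)\cP_0\|,\qquad z_2\geq\|\hA\Delta\cP_0\|,\qquad z_{\leq}\geq\|\cA_0\Delta\hi\|,\qquad z_>\geq\|\hi\Delta\|,
\]
and
\begin{align*}
\beta_{0,1}&\geq\|\hi D\cK(\bu)\cP_0\|+\|\cP_0\|z_>,\\
\beta_{0,2}&\geq\|\hA D\cK(\bu)\hi D\cK(\bu)\cP_0\|+\|\hA D\cK(\bu)\hi\|\,\|\cP_0\|z_>,\\
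\beta_{1,1}&\geq\eta_0\|\hA\|\left(\|\hi D\cK(\bu)\cP_0\|+\|\cP_0\|z_>\right),\\
\beta_{1,2}&\geq\|\hi\cL^{-1}\cP_0\|,\\
\beta_{1,3}&\geq\|\hA D\cK(\bu)\hi\cL^{-1}\cP_0\|,\\
\beta_{1,4}&\geq\|\hA D\cK(\bu)\hi\|+\|\cP_0^{-1}\|z_\leq,\\
\beta_{2,1}&\geq\|\hA\cL^{-1}\hi\cL^{-1}\cP_0\|,\\
\beta_{2,2}&\geq\eta_0\|\hA\|.
\end{align*}
Assume that
\[
\epsilon\bydef\sum_{i=0}^{2m-1}\left(\eta_i\|\pi^{>N-2m+i}\bcV_i\|+\gamma_{2m-i}\|\bcV_i\|\right)+\lm\gamma_{2m}+z_><1.
\]
Define $b\bydef\beta_{1,4}+\lm\beta_{2,2}$, $c\bydef\beta_{0,1}+\lm\beta_{1,2}$,
\begin{align*}
a&\bydef(\beta_{0,2}+\lm\beta_{1,3})+\|\cP_0^{-1}\|z_\leq c+\lm(\beta_{1,1}+\lm\beta_{2,1}),\\
\delta&\bydef z_1+z_2+\lm\|R_0\|+a+\frac{\epsilon}{1-\epsilon}\,bc,
\end{align*}
and $\fB_j\bydef\{\lambda\in\C,\ |1-\mu_j\lambda|\leq\delta\}$ for $0\leq j\leq N$. When $\mu_j\neq0$, this set is the disk $\B_{\delta|\lambda_j|}(\lambda_j)$. Then the following holds.
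\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Every eigenvalue $\lambda$ of~\eqref{eq:evp} with $|\lambda|\leq\lm$ belongs to some $\fB_j$.
\item Let $I\subset\{j,\ \mu_j\neq0\}$. If $\bigcup_{j\in I}\fB_j$ lies in $\B_{\lm}(0)$ and is disjoint from $\bigcup_{j\notin I}\fB_j$, then it contains exactly $|I|$ eigenvalues of~\eqref{eq:evp}.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:amend}
Expanding $a+\frac{\epsilon}{1-\epsilon}bc$ gives the expression $\beta_2\lm^2+\beta_1\lm+\beta_0$ of~\cite{BCZ}, so the formula for $\delta$ is the same. The numbers $z_1$, $z_2$, $z_\leq$ and $z_>$ are denoted there by $Z_{1,\cP_0}$, $Z_{2,\cP_0}(r)r$, $Z_{2,\leq N}(r)r$ and $Z_{2,>N}(r)r$.

The printed statement asks for $z_\leq\geq\|\cA_0\Delta\lo\|$ and $z_>\geq\|\hi\Delta\hi\|$, and omits $z_>$ from $\epsilon$. However, its proof uses $z_\leq$ to bound $\cA_0\Delta\hi$, uses $z_>$ to bound $\hi\Delta\lo$ as well, and produces the term $z_>$ in the estimate of the tail. We have changed the statement accordingly, and Appendix~\ref{app} gives a counterexample to the printed version. No new estimate is required, since $z_\leq=z_>=Z_2(r)r$ is always admissible. On the other hand, (ii) is slightly stronger than in~\cite{BCZ}, where the disks must lie in the interior of $\B_{\lm}(0)$.
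\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $t\in[0,1]$, let
\[
\cG_t\bydef(1-t)\cI+t\,\cP^{-1}\cA D\cF(\tu)\cP,\qquad\cN_t\bydef(1-t)S_0+t\,\cP^{-1}\cA\cL^{-1}\cP.
\]
The operator $\cG_t$ is conjugate to $\cI-t(\cI-\cA D\cF(\tu))$, so it is invertible by~\eqref{eq:NK}. Thus $\cH(t)\bydef\cG_t^{-1}\cN_t$ is a continuous family of compact operators, with $\cH(0)=S_0$ and $\cH(1)=\cM$. We claim that, for all $t\in[0,1]$ and $|\lambda|\leq\lm$,
\begin{equation}\label{eq:claim}
\ker(\cG_t-\lambda\cN_t)\neq\{0\}\quad\Longrightarrow\quad\min_{0\leq j\leq N}|1-\mu_j\lambda|<\delta.
\end{equation}

Let $W\bydef D\cK(\bu)+\Delta-\lambda\cL^{-1}$, so that $D\cF(\tu)-\lambda\cL^{-1}=\cI+W$. On $\lo X\oplus\hi X$ we have
\[
\cG_t-\lambda\cN_t=\begin{pmatrix}\cI-\lambda S_0&0\\0&\cI\end{pmatrix}+t\begin{pmatrix}E_{11}&E_{12}\\E_{21}&E_{22}\end{pmatrix},
\]
where
\[
E_{11}=\hA D\cF(\tu)\cP_0-\lo-\lambda R_0,\qquad E_{12}=\hA W\hi,\qquad E_{21}=\hi W\cP_0,\qquad E_{22}=\hi W\hi.
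\]
The triangle inequality and Proposition~\ref{prop:tail} give
\begin{equation}\label{eq:blocks}
\|E_{11}\|\leq z_1+z_2+\lm\|R_0\|,\quad\ \|E_{12}\|\leq b,\quad\ \|E_{21}\|\leq c,\quad\ \|E_{22}\|<\epsilon,\quad\ \|E_{12}E_{21}\|\leq a.
\end{equation}
For the last inequality, the three terms in the definition of $a$ bound, in this order, the three terms of
\[
E_{12}E_{21}=\hA D\cK(\bu)E_{21}+\hA\Delta E_{21}-\lambda\hA\cL^{-1}E_{21}.
\]
Moreover, $b>0$ because $\cA_0\neq0$ by~\eqref{eq:NK}, and $c>0$ because $\cL^{-1}T_N$ has degree $N+2m$.

Let $(f,g)\neq0$ belong to the kernel of $\cG_t-\lambda\cN_t$. We write the second row of this equation, and substitute it into the first:
\[
g=-t(E_{21}f+E_{22}g),\qquad(\cI-\lambda S_0)f=-tE_{11}f+t^2E_{12}E_{21}f+t^2E_{12}E_{22}g.
\]
The first identity gives $\|g\|\leq\frac{c}{1-\epsilon}\|f\|$, and in particular $f\neq0$. Since $S_0$ is diagonal, the second one gives
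\[
\min_j|1-\mu_j\lambda|\leq\frac{\|(\cI-\lambda S_0)f\|}{\|f\|}\leq\|E_{11}\|+a+\frac{\|E_{22}\|}{1-\epsilon}\,bc<\delta.
\]
This proves~\eqref{eq:claim}, and by Lemma~\ref{lem:equiv} the case $t=1$ proves (i).

For (ii), let $\Omega$ be the union of the interiors of the disks $\fB_j$, $j\in I$, so that $\overline\Omega=\bigcup_{j\in I}\fB_j$. If $\lambda\in\overline\Omega$ and $1/\lambda$ is an eigenvalue of some $\cH(t)$, then $|1-\mu_j\lambda|<\delta$ for some $j$ by~\eqref{eq:claim}. The disjointness assumption forces $j\in I$, hence $\lambda\in\Omega$. Lemma~\ref{lem:count} therefore applies to $O=\{1/\lambda,\ \lambda\in\Omega\setminus\{0\}\}$. The eigenvalues of $S_0$ in $O$ are the $\mu_j$, $j\in I$. So $\cM$ has $|I|$ eigenvalues in $O$ and none on $\partial O$, and Lemma~\ref{lem:equiv} concludes the proof.
\end{proof}

Together with an a priori bound on the unstable eigenvalues, this gives the second criterion.

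\begin{theorem}[{\cite[Theorem~4.9]{BCZ}}]\label{th:morse}
In the setting of Theorem~\ref{th:main}, assume that $|\lambda|\leq\lm$ for every eigenvalue $\lambda$ of~\eqref{eq:evp} with $\Re(\lambda)\geq0$. Suppose that $n_u$ of the disks $\fB_j$ with $\mu_j\neq0$ lie in $\{\Re(z)>0\}\cap\B_{\lm}(0)$, and that all the other $\fB_j$ lie in $\{\Re(z)<0\}$. Then~\eqref{eq:evp} has exactly $n_u$ unstable eigenvalues, and none on the imaginary axis.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:main}(i), every eigenvalue with $\Re(\lambda)\geq0$ lies in one of the $n_u$ disks. By Theorem~\ref{th:main}(ii), their union contains exactly $n_u$ eigenvalues.
\end{proof}

\subsection{Summary}

Each of the two criteria follows from one inequality for an eigenvector, valid along a segment that starts at a diagonal problem. Theorem~\ref{th:gersh} needs no explicit compactness constant. In Theorems~\ref{th:main} and~\ref{th:morse}, all the constants, including those of Proposition~\ref{prop:tail}, only serve to establish the five bounds~\eqref{eq:blocks}. Any positive numbers $a$, $b$, $c$ and $\epsilon<1$ satisfying these bounds for all $|\lambda|\leq\lm$ can be used instead, for instance sharper ones derived for specific boundary conditions.

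\appendix

\section{A counterexample to the uncorrected enclosure}\label{app}

We show that Theorem~\ref{th:main}(i) fails with the printed hypotheses recalled in Remark~\ref{rem:amend}. We first choose $N$ large, then an amplitude $\kappa\in(0,1]$ small, and finally let a boundary parameter $h>0$ tend to $0$. The letter $C$ denotes absolute constants, while $\mathcal O(\cdot)$ may depend on $N$ and $\kappa$.

Take $m=1$, $\cQ(v)=(v')^2$ and $\cB v=(v'(-1),\,v'(1)+hv(1))$. Then
\[
\cK_1u=\int_{-1}^xu,\qquad\cL^{-1}u=-\frac1h\int_{-1}^1u-\int_x^1\cK_1u,
\]
and the constants of Remark~\ref{rem:constants} give $\eta_0\leq C/(hN)$. Let
\[
M=2N+2,\qquad w=\kappa\sum_{l=M}^{2M-1}T_l,\qquad\psi=-w'-w^2.
\]
Since $w(-1)=0$, the function $\tu=w'$ is a zero of $\cF$. Take $\bu=0$, $\cA=\cI$, $Z_1=0$, $Z_2=2\|\cK_1\|^2$ and $r=1/(2Z_2)$. For $\kappa$ small, independently of $h$, we have $\|\psi\|<3r/4$ and $\|\tu\|\leq r$. Thus the hypotheses of~\cite[Theorem~3.1]{BCZ} hold, and $\tu$ is the zero that it provides.

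Here $D\cK(\bu)=0$ and $\Delta=2w\cK_1$, and the choice of $M$ gives $\lo\Delta\lo=0$. For $k>N$, the function $\cK_1T_k$ is within $C/k^2$ of $(T_{k+1}-T_{k-1})/(2k)$. Since $\|w\|=\kappa M$, and $\|w(T_{k+1}-T_{k-1})\|\leq4\kappa$ by telescoping, we get $\|\Delta\hi\|\leq C\kappa/N$. With $\lm=h$, the printed hypotheses therefore allow
\[
z_1=z_2=z_\leq=0,\qquad z_>=C\kappa/N,\qquad\epsilon=h\gamma_2.
\]
Let $\cP_0T_0=T_0$ and $\cP_0T_k=T_k-\frac12\int_{-1}^1T_k$ for $1\leq k\leq N$, so that $\|\cP_0^{\pm1}\|\leq2$. The only entry of $S_0+R_0$ that depends on $h$ is $\mu_0=-2/h+\mathcal O(1)$. The smallest admissible constants satisfy $\beta_{0,2}=\beta_{1,3}=\beta_{1,4}=0$, while $\beta_{0,1},\beta_{1,2}=\mathcal O(1)$ and $\beta_{2,1},\beta_{2,2}=\mathcal O(1/h)$. Hence
\begin{equation}\label{eq:smalldelta}
\delta=h\beta_{1,1}+\mathcal O(h)\leq\frac{C\kappa}{N^2}+\mathcal O(h).
\end{equation}

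On the other hand, the equation in~\eqref{eq:evp} reads $(\omega v')'=\lambda\omega v$, with $\omega(x)=\exp(-2\int_x^1w)$. Its solution with $v(-1)=1$ and $v'(-1)=0$ is analytic in $\lambda$, and satisfies $v(1)=1+\mathcal O(\lambda)$ and $v'(1)=\lambda J+\mathcal O(\lambda^2)$, where $J=\int_{-1}^1\omega$. By the implicit function theorem, \eqref{eq:evp} has an eigenvalue $\lambda=-h/J+\mathcal O(h^2)$. The integral $\int_{-1}^1(1+x)T_l\,dx$ equals $-2/(l^2-1)$ for $l$ even and $-2/(l^2-4)$ for $l$ odd, so
\[
J\geq2-2\int_{-1}^1(1+x)w\,dx\geq2+\frac\kappa M.
\]
Thus $|\lambda|\leq\lm$ for small $h$. As $h\to0$, we have $1-\mu_j\lambda\to1$ for $j\geq1$, and
\[
1-\mu_0\lambda\longrightarrow1-\frac2J\geq\frac{\kappa}{4N+5}.
\]
Comparing with~\eqref{eq:smalldelta}, we see that for $N$ large and $h$ small, the eigenvalue $\lambda$ belongs to none of the $\fB_j$.

\end{document}
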